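# Termination of Reentry by Ramp Pacing in Inhomogeneous Rings and Networks of Model Cardiac Tissue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that a reentrant wave paced from outside its circuit may need an inhomogeneity in order to be terminated. We determine exactly which inhomogeneities suffice in the kinematic model with continuous refractory period. Reentry in a ring can be terminated if and only if the longest refractory period on the ring exceeds the longest on the path from the electrode. The position of the inhomogeneity, the pacing distance and the conduction velocity do not matter. The criterion extends to two- or three-dimensional tissue joined to branching strands that carry any number of circuits. When it holds, every long enough decreasing ramp of pacing intervals in an explicit band succeeds, and success survives weak restitution and dispersion of arbitrary form. For a family of rings we find the least number of stimuli up to an additive constant and prove that every constant-rate burst fails.

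---

A wave of excitation that circulates around a ventricular scar can drive the heart at a dangerous rate. Implanted devices treat this rhythm, anatomical reentry, with a train of weak stimuli [1]. The train is usually a *burst*, with equal intervals, or a *ramp*, with decreasing intervals, and neither always works [2]. The electrode is generally far from the circuit, and little is known about the circuit when therapy is given. It is therefore useful to know which circuits can be stopped at all, and whether one kind of train stops all of them.

Much of the theory concerns stimulation on the circuit itself. One well-timed stimulus can then be blocked in the direction of the reentrant wave, while its other branch annihilates that wave [3,4]. Restitution, the dependence of action potential duration on recovery time, provides further mechanisms when two or three stimuli are used [5,6]. It has also motivated a ramp protocol for homogeneous rings [6].

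Off-circuit pacing was examined by Sinha and Christini [7] and by Sinha, Stein and Christini [8]. Neglecting restitution, they argued that a paced wave cannot catch the refractory tail of its predecessor in a homogeneous medium. Their simulations showed that a zone of slow conduction can permit termination, and Ref. [7] traced this to a local increase of the refractory period. Later simulations found a critical pacing distance beyond which termination appears impossible in a loop-and-tail model [9]. Others showed that strong restitution can create the needed inhomogeneity dynamically [10].

These studies do not say which inhomogeneities are sufficient. In Ref. [7] the zone begins one-fifth of a revolution downstream of the point where the stimuli enter the ring. A zone just upstream of that point is met first by the backward branch of a stimulus. Blocking that branch adds a circulating wave instead of removing one.

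Here we prove three results in the kinematic model that underlies the argument of Ref. [7]. Result (A) excludes termination by any protocol under a condition on the refractory period. Result (B) shows that a ramp succeeds in the remaining cases. Result (C) shows that a ramp can be unavoidable, and counts the stimuli needed. To our knowledge, (A) and (B) give the first necessary and sufficient condition for off-circuit termination in an inhomogeneous medium.

We measure length by conduction time, $\int dx/c(x)$. Fronts then have unit speed, and arbitrary spatial variation of the velocity $c$ is included. The refractory period $r(x)$ is positive and, unless stated otherwise, continuous. The *gap* of a front at $x$ is the time since $x$ was last excited. The rules are as follows.

1. A point can be excited only if the gap exceeds $r(x)$. A stimulus excites the pacing site $s$ if this holds there, and otherwise has no effect.
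2. Excitation spreads through recovered tissue by Huygens' principle. Every excitation not caused directly by a stimulus is thus the end of a *ray*, a path along which it has propagated.
3. On a cable, a front ends when it meets another front, a free end, or unrecovered tissue (a *block*). At a branch point it continues into the other branches. It never reverses.

The medium consists of a *bulk* $K$ and *strands* $F$. The bulk is compact and connected and contains $s$. It may be a network of cables, a piecewise smooth two- or three-dimensional region with obstacles, or a finite union of these. The strands form finitely many finite trees of cables, each attached to $K$ by one or more of its ends. Thus $F$ has no loop of its own, although $K\cup F$ may have many. This geometry represents myocardium joined to surviving channels in a scar. No rule for block in two or three dimensions is needed, since we show that none occurs in the situations considered.

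Put
$$\rho=\max_K r .$$
If an unbranched piece of $F$ is attached to $K$ and has $r\le\rho$ throughout, we transfer it to $K$, and we repeat this as long as possible. Each unbranched piece still attached to $K$ then has a maximal refractory period above $\rho$. Let $R>\rho$ be the least of these maxima, with $R=\infty$ if no strand remains.

For $\rho<q\le R$, follow the strand from each attachment up to the first point where $r=q$. We call this segment a *mouth* and its outer end a *gate*. Let $U(q)$ be $K$ together with these mouths, so that $r<q$ on $U(q)$ except at the gates. Values at a gate are limits from inside, and two mouths that share a gate are regarded as separate. Distance within $U(q)$ is denoted by $d$.

In the ring geometry of Ref. [7], we start with $K$ as the entrance sidebranch, or *tail*, including its junction with the ring. Then $F$ is the ring opened at the junction, together with any exit sidebranch.

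Before pacing, the tachycardia excites every point with period $T>\max r$ and without block. Its *winding number* on a closed curve is the number of periods gained by the activation time around that curve. *Termination* means that no front remains after some finite time.

We begin with the obstruction to termination.

**(A)** *Suppose that $r(s)=\rho$ and that some closed curve in $K$ has nonzero winding number. Then no sequence of stimuli terminates the tachycardia.*

An excitation that has spread without block has an activation time that changes at rate at most one along any path. The next front advances along its ray at rate exactly one. Hence, in a region where no block has occurred, *the gap cannot decrease along a ray*.

Fix a finite time. Only finitely many stimuli have been effective by then, and each had a gap above $\rho$. Choose $q$ greater than $\rho$ but smaller than all these gaps, than $R$, and than $T$.

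Suppose that a first block occurs in $U(q)$, away from the gates, and trace the ray of the blocked front backward. It leads to a stimulus, to the time before pacing, or to a gate. In the first two cases the gap there exceeds $q$. In the third it is at least $q$, because the front excited the points just inside the gate. The gap at the supposed block is therefore at least $q>r$, a contradiction.

We now use the standard topological phase argument [11]. Let $u(x,t)$ be the time since the last excitation, and put $\theta=\min(1,u/r)$ modulo 1. In the absence of block, $\theta$ is continuous on $K$ in space and time, so its degree around a closed curve is constant. Up to sign this degree is the initial winding number, whereas it vanishes at rest. This proves (A).

For a ring with a tail the condition $r(s)=\rho$ can be dropped. If $r\le\rho$ on the ring, choose a point of the tail where $r=\rho$. Treat it as the pacing site, and the fronts that reach it from the electrode as stimuli. Then (A) applies. In particular, slow conduction alone never permits termination.

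Now suppose that the circuit passes through tissue with $r>\rho$. Send into a mouth a train of fronts with decreasing intervals $P_1>P_2>\cdots$ between $\rho$ and $R$. If front $n$ is blocked at the first point where $r=P_n$, then front $n+1$ is blocked slightly earlier, where $r=P_{n+1}$. At a constant rate, the front that follows a blocked one would pass the site of block. A ramp instead blocks *every* front, at a site that retreats down the gradient of $r$.

Sites of block that drift toward the electrode have been seen in homogeneous fibers, where they arise from alternans [12]. Here the drift is imposed by the protocol. We use it to close all mouths at once until the strands have emptied.

The argument tolerates departures from the model, and we include them from the start. Let the refractory period after each excitation of $x$ lie anywhere in $[r(x),r(x)+\varepsilon]$. Let the time needed to travel a unit length lie anywhere in $[1,1+\kappa]$. Both may depend on the past in any way. The basic model is $\varepsilon=\kappa=0$.

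Let $\Lambda$ bound the diameter of $U(R)$ and the length of every simple path in $F$. Put
$$\eta=\kappa\Lambda,\qquad L=\Lambda+\eta,\qquad \delta=\varepsilon+3\eta .$$
Choose a band of pacing intervals $[p,p']$ with
$$\rho+\delta<p<p'<R-(L/p+2)\,\delta . \tag{1}$$
Let $\beta>0$ be the length of the shortest mouth of $U(p-\delta)$, and put
$$g=\min\{2\beta,\;R-p'-\eta\}>0 .$$
After any excitation of $s$ by the tachycardia, at time $t_0$, give stimuli at the times $t_n=t_{n-1}+P_n$, $n=1,\dots,N$.

**(B)** *Suppose that the winding number vanishes on every closed curve in $K$. Then the tachycardia is terminated by every train with*
$$P_n\in[p,p'],\qquad P_n-P_{n+1}>\delta,\qquad N\ge \frac{2L}{g}+\frac{2L}{p}+1 . \tag{2}$$

In the basic model $\delta=0$. Any band inside $(\rho,R)$ is then allowed, and any long enough strictly decreasing sequence in it succeeds.

The proof has four steps. The first is to show that activity in and near the bulk remains organized in complete beats.

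Paced fronts can return through the strands and disturb beats that began before $t_0$, so we start $h=\lceil L/T\rceil$ beats earlier. Since $h+1\le L/p+2$, Eq. (1) lets us choose auxiliary numbers
$$R=P_{-h}>P_{-h+1}>\dots>P_0>P_1$$
with every decrement above $\delta$. Put $q_n=P_n-\varepsilon-\eta$ and $U_n=U(q_n)$. Then
$$q_{n-1}>P_n+2\eta , \tag{3}$$
and the regions $U_n$ shrink as $n$ increases.

We claim that for $-h\le n\le N$ there are successive excitation times $\tau_n(x)$, defined on all of $U_n$, with
$$|\tau_n(x)-\tau_n(y)|\le(1+\kappa)\,d(x,y)\le d(x,y)+\eta , \tag{4}$$
and with $\tau_n(s)=t_n$ for $n\ge0$. We call $\tau_n$ beat $n$.

Because the winding numbers vanish, the activation time of the tachycardia has a single-valued branch $\tau_{-h}$ on $U_{-h}$ with $\tau_{-h}(s)=t_0-hT$. It satisfies Eq. (4). It is therefore complete by time $t_0$ and is unaffected by pacing.

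Given beat $n-1$, consider any front in $U_n$ that comes after it. Trace its ray backward in $U_{n-1}$. Its lag behind $\tau_{n-1}$ varies continuously, and by rule 1 it cannot take a value in $(0,r]$. The lag thus stays above $r$, and the ray must begin at a later stimulus or at a gate of $U_{n-1}$.

At such a stimulus the lag is at least $P_n$. (For $n\le0$ it exceeds $T$.) At a gate it is at least $q_{n-1}$. By Eq. (4) the lag falls by at most $\eta$ along the ray. Using Eq. (3), we obtain
$$\text{lag}\ge P_n-\eta\ \text{ for every ray},\qquad \text{lag}>P_n+\eta\ \text{ for a ray from a gate}. \tag{5}$$

Inside $U_n$ we have $r+\varepsilon<P_n-\eta$. The first front to follow beat $n-1$ is therefore never blocked there. For $n\ge1$, Eq. (5) also shows that no front reaches $s$ before $t_n$, so stimulus $n$ is effective. For $n\le0$ the site $s$ is excited at $t_0+nT$. In both cases Huygens' principle shows that the next excitation covers $U_n$ and satisfies Eq. (4). This proves the claim.

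Call a gate of $U_n$ an *inlet* of beat $n$ if the beat crosses it moving toward $K$. By the same continuity argument, a ray of beat $n$ stays in that beat while it is in $U_n$. Every $x\in U_n$ therefore has a *source* $y$, either $s$ or an inlet, with
$$\tau_n(x)\ge\tau_n(y)+d(y,x). \tag{6}$$

The second step is to show that the inlets disappear. For $n\ge0$ define the lead of beat $n$ over a wave sent directly from the electrode,
$$\ell_n(x)=t_n+d(s,x)-\tau_n(x).$$
Equation (4) gives
$$-\eta\le\ell_n(x)\le2\Lambda+\eta . \tag{7}$$

Let $b$ be an inlet of beat $n\ge1$. Its front has come through the gate of $U_{n-1}$ in the same mouth. Equation (5) then gives
$$\ell_n(b)<\ell_{n-1}(b)-\eta .$$
Let $y$ be a source of beat $n-1$ for the point $b$. There are three cases.

(i) If $y=s$, Eq. (6) gives $\ell_{n-1}(b)\le0$. Then $\ell_n(b)<-\eta$, contrary to Eq. (7). This case cannot occur.

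(ii) If $y$ is an inlet in another mouth, every path from $s$ to $b$ by way of $y$ traverses that mouth twice. Thus $d(s,y)+d(y,b)\ge d(s,b)+2\beta$. Equation (6) gives $\ell_{n-1}(b)\le\ell_{n-1}(y)-2\beta$.

(iii) If $y$ is an inlet in the same mouth as $b$, the two incoming fronts have both excited the gate of $U(R)$ in that mouth. They did so more than $R$ apart. Since $b$ is nearer to $K$ than $y$ is, $\tau_n(b)-\tau_{n-1}(y)>R-\eta$ and $d(s,b)<d(s,y)$. Hence $\ell_n(b)<\ell_{n-1}(y)-(R-p'-\eta)$.

So whenever beat $n$ has an inlet, beat $n-1$ has one whose lead is larger by at least $g$. Iterating back to beat 0 and using Eq. (7) gives $ng\le2L$. From beat
$$m=\lfloor2L/g\rfloor+1$$
onward, $s$ is the only source.

The third step is to show that the mouths close. For $m<n\le N$, beat $n$ travels outward in every mouth. If its front reaches a point $x$ of $U_{n-1}$, it does so by time $t_n+d(s,x)+\eta$. By Eq. (6), $\tau_{n-1}(x)\ge t_{n-1}+d(s,x)$. The lag is thus at most $P_n+\eta$, which is less than $q_{n-1}$. The front must therefore end before the gate of $U_{n-1}$.

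The last step is to show that the strands empty. Suppose that some point of $K$ is excited after beat $N$, and take the earliest such excitation, at time $\sigma$. It is caused by a front arriving from $F$, and Eq. (2) gives $\sigma>t_N\ge t_m+2L$.

Fronts never reverse and $F$ has no loop. This front therefore descends, along a simple path, from one that left $K$ at a time in $[\sigma-L,\sigma)$. Beat $m$ was over in $K$ by time $t_m+L$, so the departing front belongs to one of the beats $m+1,\dots,N$. All such fronts end in the mouth that they enter, a contradiction.

Hence $K$ is never excited again, and every front left in $F$ ends within a further time $L$. This proves (B).

Together, (A) and (B) give the exact criterion in the basic model. *If $r(s)=\rho$, as for a bulk of uniform refractory period, a tachycardia can be terminated if and only if every closed curve with nonzero winding number contains a point where $r>\rho$.* Indeed, a closed curve on which $r\le\rho$ either lies in $F$ and is contractible, or can be retracted into $K$.

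For a ring with a tail, with no condition on $r(s)$, termination is possible if and only if
$$\max_{\rm ring}r>\max_{\rm tail}r . \tag{8}$$
The successful ramp depends only on bounds for $\rho$, $R$, $\Lambda$ and $\beta$. One train serves for all positions of the inhomogeneities and for any number and direction of circulating waves.

We next ask whether a ramp is really needed, and how long it must be. Take the basic model on a ring $0\le x<T$, with the junction at $x=0$ and a tail of length $z>0$. A single wave circulates *forward*, toward increasing $x$. Let $r=\rho$ everywhere except in a zone $[a,a+w]$ of the ring, where $\rho\le r\le R$ and the value $R$ is attained. We call the zone *graded* if $r$ is continuous, and *abrupt* if $r=R$ throughout the zone. Assume that
$$R\le2\rho,\qquad \Delta:=2a-T>R,\qquad 2(T-a-w)>R-\rho . \tag{9}$$
The zone thus lies upstream of the junction without touching it. An example, in units of $\rho$, is $R=1.2$, $T=6$, $a=5$, $w=0.5$.

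**(C)** *For a graded zone, the least number $N_*$ of stimuli that terminates reentry, over all protocols, satisfies*
$$-2<N_*-\frac{2z}{T-\rho}-\frac{\Delta}{R}\le2+\frac{2w}{R}. \tag{10}$$
*Every successful protocol contains at least $\Delta/R-1$ consecutive effective stimuli separated by strictly decreasing intervals. In particular, every burst fails if $\Delta>3R$. For an abrupt zone with $\Delta>2R$, every protocol fails.*

The term containing $z$ is the familiar cost of advancing the paced waves to the circuit [1,13]. The term $\Delta/R$ is the cost of the position of the zone.

Two observations apply to both kinds of zone. First, no block occurs outside the zone. There $r$ is constant, a front that has excited one point has a gap above $\rho$, and the gap does not decrease along rays.

Second, a forward front can reach the junction only with a gap above $R$. To see this, consider the preceding excitation of the junction.

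* If a forward front caused it, both fronts have passed a point where $r=R$, so they are more than $R$ apart.
* Otherwise it launched a backward front. If that front met a forward front before reaching the zone, the latter would have arrived at the junction after the excitation. Our front is more than $R$ behind that one.
* If the backward front reached the zone, our front passed the points just beyond $a+w$ more than $\rho$ after it. The gap at the junction is then at least $\rho+2(T-a-w)>R$.

Now take any successful protocol. Let $W$ be the number of forward fronts on the ring minus the number of backward fronts. It changes only at blocks, and it goes from 1 to 0. Let $t_*$ be the first time at which it falls to zero or below.

At $t_*$ a forward front $f$ is blocked in the zone, so $f$ left the junction no later than $t_*-a$. No backward front can get behind $f$. Hence every excitation of the junction from the launch of $f$ until $t_*$ sends out a forward front, and that front cannot end before reaching $a$.

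Suppose that the junction is excited $j$ times during $(t_*-a,t_*]$. The $j$ resulting forward fronts are still present just after $t_*$. Every backward front then present lies in $[a,T]$. Since $T-a<a$, it was launched by one of the same $j$ excitations.

Let $v_0$ be the last excitation time of the junction that is at most $t_*-a$. The inequality $W\le0$ now forces two conclusions.

(a) Each excitation of the junction in $(v_0,t_*]$ launched a backward front that is still present. In particular, no forward front reached the junction during this time.

(b) Every forward front launched at or before $v_0$ has ended by time $t_*$.

Consider a forward front that is launched at a time $v\in(v_0-\Delta+R,\,v_0]$ and reaches $a$. By (a) and (b) it ends before returning to the junction. It cannot meet a backward front launched after $v_0$, or enter the wake of one, because all those fronts survive.

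A backward front launched at or before $v_0$ has left $[a,T]$ by time $v_0+T-a$. Our front reaches $a$ at time $v+a>v_0+T-a+R$. It is therefore unaffected by those backward fronts as well.

So it is blocked in the wake of an earlier forward front. That front also reached $a$, and was launched at most $R$ earlier. Since $R\le2\rho$, it came from the immediately preceding excitation of the junction.

We apply this repeatedly, starting with the front launched at $v_0$. It gives consecutive excitation times $v_0>v_1>\dots>v_k$ of the junction, with $v_k\le v_0-\Delta+R$ and
$$\rho<J_i:=v_i-v_{i+1}\le R\quad(0\le i<k).$$
It follows that
$$k\ge\Delta/R-1. \tag{11}$$

The front launched at $v_i$ is stopped by a point $x_i$ that its predecessor excited, with $r(x_i)\ge J_i$. If $i\le k-2$, the front launched at $v_{i+2}$ went at least as far as that predecessor, so it also excited $x_i$. Hence
$$J_{i+1}>r(x_i)\ge J_i\qquad(0\le i\le k-2). \tag{12}$$

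For an abrupt zone with $\Delta>2R$, Eq. (11) gives $k\ge2$. Since $r(x_0)>\rho$, we have $r(x_0)=R$. Equation (12) then gives $J_1>R$, a contradiction. No protocol succeeds in this case.

For a graded zone, the excitations at $v_{k-1},\dots,v_0$ have gaps at most $R$, so they were not caused by forward fronts. They launched forward fronts, so they were not caused by backward fronts. They are therefore arrivals of stimuli.

There is no block in the tail, so these $k$ stimuli are consecutive excitations of $s$. By Eq. (12), their intervals decrease strictly in time. In a burst of interval $P$, such intervals all equal the least multiple of $P$ above $\rho$. Bursts thus fail whenever $k\ge3$, which holds if $\Delta>3R$.

It remains to count. Until the ring is disturbed, each effective stimulus advances the excitation of $s$ by less than a further $T-\rho$ relative to the tachycardia. A paced front reaches the junction ahead of the reentrant wave only when the total advance exceeds $2z$. The first to do so thus has an index above $2z/(T-\rho)$. At least $k-1$ stimuli follow it, and Eq. (11) gives the lower bound in Eq. (10).

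For the upper bound, start from a beat of the tachycardia and give $M=\lfloor2z/(T-\rho)\rfloor+1$ stimuli at the interval $T-2z/M>\rho$. The last one meets the reentrant wave exactly at the junction, at a time that we call 0. The ring is still undisturbed.

Put $\Delta'=\Delta+2w$ and $k'=\lfloor\Delta'/R\rfloor+1\ge2$. Continue with intervals
$$R>I_1>\dots>I_{k'}>\rho,$$
chosen so close to $R$ that $k'I_{k'}>\Delta'$. These stimuli reach the junction at the times $u_n=I_1+\dots+I_n$. Each launches a forward front $A_n$ and a backward front $B_n$.

In the zone, $B_1$ has gap $I_1+2(T-x)>R$. It passes, and annihilates the original wave at $x=(T+I_1)/2<a$. The front $A_1$ enters the zone with gap $2x-T\ge\Delta>R$ behind $B_1$.

For $n\ge2$, let $c_n$ be the largest $x$ with $r(x)=I_n$, so that $c_2<c_3<\cdots$. Unless it meets $A_1$ first, $B_n$ follows $B_{n-1}$ with gap $I_n$ and is blocked at $c_n$. Thus $A_1$ travels at least as far as $c_2$. Each $A_n$ with $n\ge2$ follows $A_{n-1}$ and is blocked at the smallest $x$ with $r(x)=I_n$.

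Only $A_1$ remains. It would reach $c_n$ later than $B_n$ by
$$G_n=2c_n-T-(u_n-u_1).$$
We have $G_2\ge\Delta-I_2>0$. If $G_n\ge I_n$, then $G_{n+1}>G_n-I_{n+1}>0$. Finally,
$$G_{k'}\le\Delta'-(k'-1)I_{k'}<I_{k'} .$$
There is therefore a first $n$ with $G_n<I_n$, and $G_2,\dots,G_n$ are all positive. The front $A_1$ meets no backward front and is blocked at or before $c_n$. Reentry ends after $M+k'$ stimuli, which completes the proof of (C).

The mechanism behind (B) does not rely on a particular law of recovery. The allowances $\varepsilon$ and $\kappa$ cover restitution, dispersion, memory and beat-to-beat noise of any form within the stated ranges. For any fixed medium with $R>\rho$, Eqs. (1) and (2) can be met once these allowances are small enough. The condition on the decrements is also open, so small timing errors are harmless.

These results have limitations. They are theorems about a kinematic model, and we have not tested them in an ionic one. The model omits electrotonic loading, which matters when successive sites of block are closer than a space constant. The restitution allowed in (B) is weak, since $(N-1)\delta$ must fit inside the band. Results (A) and (C) assume none, and strong restitution can permit termination where (A) would forbid it [10]. Tissue with $r>\rho$ is confined to strands without loops of their own, so wave break at a two- or three-dimensional gradient is not covered. The failure of bursts is proved only for circuits several refractory periods long, and it does not imply that ramps are clinically superior.

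Within this model, the role of inhomogeneity proposed in Ref. [7] now has an exact form. Every circuit of the tachycardia must pass through tissue that recovers more slowly than the tissue that carries the stimuli to it. If the border of that tissue is graded, this condition is also sufficient, wherever the tissue lies, and a ramp terminates all the circuits together. If the border is abrupt, an unfavorable position can defeat every protocol.

**References**

[1] M. E. Josephson, *Clinical Cardiac Electrophysiology*, 2nd ed. (Lea & Febiger, Philadelphia, 1993).

[2] H. Calkins, R. El-Atassi, S. Kalbfleisch, J. Langberg, and F. Morady, Pacing Clin. Electrophysiol. **16**, 26 (1993).

[3] L. Glass and M. E. Josephson, Phys. Rev. Lett. **75**, 2059 (1995).

[4] T. Nomura and L. Glass, Phys. Rev. E **53**, 6353 (1996).

[5] P. Comtois and A. Vinet, Chaos **12**, 903 (2002).

[6] T. Krogh-Madsen and D. J. Christini, Phys. Rev. E **80**, 021924 (2009).

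[7] S. Sinha and D. J. Christini, Phys. Rev. E **66**, 061903 (2002); arXiv:nlin/0207061.

[8] S. Sinha, K. M. Stein, and D. J. Christini, Chaos **12**, 893 (2002).

[9] T. Krogh-Madsen and D. J. Christini, Phys. Rev. E **77**, 011916 (2008).

[10] S. Sinha and J. Breuer, arXiv:nlin/0406046 (2004).

[11] A. T. Winfree, *When Time Breaks Down* (Princeton University Press, Princeton, 1987).

[12] H. Henry and W.-J. Rappel, Phys. Rev. E **71**, 051911 (2005); arXiv:q-bio/0504009.

[13] R. Yee *et al.*, Circ. Arrhythm. Electrophysiol. **10**, e004823 (2017).
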